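# Asymptotic theory for rerandomization with proportionally many covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rerandomization keeps only those treatment assignments whose Mahalanobis imbalance falls below a threshold. Its design-based theory approximates complete randomization by a normal law and then conditions on acceptance. If the threshold is a fixed fraction of the typical imbalance, this argument covers only a number of covariates logarithmic in the sample size. We derive the asymptotic distribution of the difference in means when the covariates are fixed, their number is proportional to the sample size, and the two arms have equal sizes. In two ranges of thresholds, the limit is normal, with variance determined by a maximum-determinant correlation matrix. With nearly equal leverages, the adjusted $R^2$ replaces $R^2$ in the classical formula for variance reduction, so rerandomization can lose precision. We also give an asymptotically conservative confidence interval, which is asymptotically exact under constant treatment effects.

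**Key words:** covariate balance; high-dimensional covariates; Mahalanobis distance; randomization inference

## 1. Introduction

Experimenters often record many baseline covariates and want the treatment arms to agree on all of them. Morgan and Rubin (2012) proposed drawing the assignment uniformly from those with a small Mahalanobis distance between the covariate means. Li et al. (2018) derived the asymptotic distribution of the difference in means under this design, with the potential outcomes and the number $K$ of covariates held fixed.

Wang and Li (2022) allowed $K$ to grow with the sample size $n$. They required the acceptance probability to dominate the error of a multivariate normal approximation, as does more recent work (Han and Wang, 2026). The available error bounds are polynomial in $n$, whereas reducing the imbalance by a fixed fraction has probability exponentially small in $K$. For such thresholds, the theory therefore stops at $K=O(\log n)$. Limit theorems with a growing dimension exist for other designs (Harshaw et al., 2024; Tao and Zhang, 2026), and the theory of regression adjustment has reached $K$ of order $n$ (Lu et al., 2025). For rerandomization, the proportional regime has remained open.

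We prove a central limit theorem in this regime for equal arms. It covers two ranges of thresholds. The first allows any ratio $K/n$ and moderate thresholds. The second requires a small ratio and a sparse eigenvalue bound, and allows the imbalance to be reduced to a fraction of order $(K/n)\log(n/K)$ of its typical value. We impose no model on the covariates or the outcomes.

Our variance formula is the adaptive Thouless–Anderson–Palmer approximation of Opper and Winther (2001); Deville and Tillé (2005) used a related approximation for balanced sampling. Opper et al. (2013) expanded formally around the former. We control such an expansion by excluding complex zeros of a partition function, a strategy described by Barvinok (2016). The main new tool is Lemma 3, which excludes zeros at small thresholds.

We use the following notation. Let $\|\cdot\|$ denote the Euclidean or operator norm, $\|\cdot\|_\infty$ the largest absolute entry, $1_n$ the vector of ones, and $\mathrm i$ the imaginary unit. Positive constants $c,C$ do not depend on $n$ and may change between lines. The appendix contains the regularity conditions and the proofs.

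## 2. Notation and review for rerandomized experiments

Consider an even number $n$ of units with fixed potential outcomes $Y_i(1),Y_i(0)$. Let $z_i=1$ indicate treatment and $z_i=-1$ control, and let $Y_i$ be the observed outcome. Complete randomization draws $z$ uniformly from $\{-1,1\}^n$ subject to $S=\sum_i z_i=0$. We estimate $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$ by the difference in means $\hat\tau=2n^{-1}\sum_i z_iY_i$.

Let $y$ and $\delta$ be the centred vectors of $\{Y_i(1)+Y_i(0)\}/2$ and $Y_i(1)-Y_i(0)$, and assume $y\ne0$. Then
$$\hat\tau-\tau=2n^{-1}y^\top z,$$
whose variance under complete randomization is $V=4\|y\|^2/\{n(n-1)\}$.

Let $X$ be the centred $n\times K$ covariate matrix, of rank $K$. Its hat matrix $H=X(X^\top X)^{-1}X^\top$ has leverages $h_i=H_{ii}$. The Mahalanobis distance equals $(1-1/n)Q$, where $Q=z^\top Hz$. For a threshold $0<a<K$, rerandomization draws $z$ uniformly from
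$$\mathcal M=\{z:\ S=0,\ Q\le a\}.$$
Write
$$\kappa=K/n,\qquad \theta=a/K,\qquad R^2=\|Hy\|^2/\|y\|^2.$$

For fixed $K$, Li et al. (2018) obtained the asymptotic variance $V\{1-(1-v_{K,a})R^2\}$, where $v_{K,a}=\mathrm{pr}(\chi^2_{K+2}\le a)/\mathrm{pr}(\chi^2_K\le a)$. Formally letting $K\to\infty$ with $\theta$ fixed gives
$$V\{1-(1-\theta)R^2\}.\tag{1}$$
We will see that (1) fails in the proportional regime.

## 3. Rerandomization with proportionally many covariates

### 3.1. A maximum-determinant correlation matrix

For $\beta\ge0$, let $\Gamma(\beta)$ maximize
$$\log\det\Gamma-\beta\,\mathrm{tr}(H\Gamma)$$
over $n\times n$ correlation matrices. By strict concavity, it is the unique positive definite matrix with unit diagonal for which $\Gamma^{-1}-\beta H$ is diagonal.

The function $t(\beta)=\mathrm{tr}\{H\Gamma(\beta)\}$ is continuous and strictly decreasing, with $t(0)=K$. It tends to zero because $1_n1_n^\top$ is a correlation matrix annihilated by $H$. Define $\beta_a$ by $t(\beta_a)=a$, and put
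$$\Gamma_a=\Gamma(\beta_a),\qquad \Sigma=\Gamma_a-\frac{\Gamma_a1_n1_n^\top\Gamma_a}{1_n^\top\Gamma_a1_n}.$$
Both matrices depend only on the covariates and the threshold.

Let $s(\varepsilon)$ be the largest norm of a principal submatrix of $H$ of order at most $\varepsilon n$. Condition 1 below uses two absolute constants $\varepsilon_0$ and $C_0$, chosen in the proof of Lemma 5.

**Condition 1.** We have $\limsup\theta<1$, and one of the following holds:

(i) $\limsup\beta_a<1$;

(ii) for a fixed $\varepsilon\in(0,\varepsilon_0]$ and all large $n$,
$$s(\varepsilon)\le\varepsilon^{1/2}/600,\qquad \theta\ge C_0\,\varepsilon^{-1}\kappa\log(e/\kappa).$$

### 3.2. Asymptotic distribution

Conditions 2 and 3 in the appendix require $K$ to be of order $n$ and prevent any single unit or pair of units from dominating.

**Theorem 1.** *Under Conditions 1–3, $\mathcal M$ is nonempty for all large $n$, and*
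$$\frac{\hat\tau-\tau}{\sigma}\ \Big|\ \mathcal M\ \longrightarrow\ \mathcal N(0,1)$$
*in distribution, where $\sigma^2=4n^{-2}y^\top\Sigma y$.*

Theorem 1 concerns the original design of Morgan and Rubin (2012), with a hard threshold and fixed arm sizes. It allows the leverages to be unequal and bounded away from zero.

### 3.3. Comparison with complete randomization

With nearly equal leverages, both the conditions and the variance become explicit.

**Corollary 1.** *Suppose that $\kappa\to\kappa_0\in(0,1)$, $\theta\to\theta_0<1$, and*
$$\|H-\kappa I\|_\infty\to0,\qquad \|y\|_\infty+\|Hy\|_\infty=o(\|y\|).$$
*If $\theta_0>\{1+(1-\kappa_0)^{1/2}\}^{-1}$, or if Condition 1(ii) holds, then Conditions 1–3 hold and*
$$\frac{\sigma^2}{V}=1-(1-\theta)\,\frac{R^2-\kappa}{1-\kappa}+o(1).$$

The ratio $(R^2-\kappa)/(1-\kappa)$ is asymptotically the adjusted $R^2$. Rerandomization therefore gains precision when $R^2>\kappa$ and loses it when $R^2<\kappa$. Formula (1) understates the variance by $V\kappa(1-\theta)(1-R^2)/(1-\kappa)$. The reason is that $\|z\|^2=n$: shrinking $z$ within the column space of $X$ inflates it in the orthogonal complement.

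**Remark 1.** Suppose the rows of $X$ are centred realizations of independent, identically distributed normal vectors. Concentration of the beta distribution gives $\|H-\kappa I\|_\infty\to0$ almost surely. Singular value bounds (Davidson and Szarek, 2001) and a union bound give $s(\varepsilon)\le C\{\kappa+\varepsilon\log(e/\varepsilon)\}$ for all large $n$. Condition 1(ii) then holds whenever $C'\kappa\log(e/\kappa)\le\theta<1$, for an absolute constant $C'$.

## 4. Variance estimation and confidence intervals

Let $\hat e_i$ be $Y_i$ minus the observed mean in the arm of unit $i$, and define
$$\hat\sigma^2=4n^{-2}\hat e^\top\Sigma\hat e.$$
Let $q_{1-\alpha/2}$ be the $1-\alpha/2$ standard normal quantile.

**Theorem 2.** *Assume Conditions 1–3 and $\|\delta\|=O(\|y\|)$. Given $\mathcal M$, we have $\hat\sigma^2/\sigma^2\ge1+o_{\rm p}(1)$, and the interval $\hat\tau\pm q_{1-\alpha/2}\hat\sigma$ has asymptotic coverage at least $1-\alpha$. If $\|\delta\|=o(\|y\|)$, then $\hat\sigma^2/\sigma^2\to1$ in probability and the coverage tends to $1-\alpha$.*

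In contrast, Neyman's variance estimator equals $V\{1+o_{\rm p}(1)\}$ under constant effects. In the setting of Corollary 1, the usual interval undercovers whenever $\limsup R^2<\kappa_0$.

**Remark 2.** We do not treat unequal arms or thresholds outside Condition 1, and we have not optimized the constants in Condition 1(ii). Rejection sampling is impractical in this regime. Lu et al. (2026) proposed a Markov chain method for rerandomization; we do not study its running time here.

## Appendix A. Proofs

### A.1. Regularity conditions

**Condition 2.** $\liminf n^{-1}\sum_ih_i(1-h_i)>0$.

Call a sequence of vectors $w\in\mathbb R^n$ *diffuse* if $\|w\|=O(1)$ and $\|\Gamma(\beta)w\|_\infty\to0$ for every fixed $\beta\in[0,1)$.

**Condition 3.** For every fixed $\beta\in[0,1)$, $\|\Gamma(\beta)-I\|_\infty\to0$. The vectors $n^{-1/2}1_n$ and $y/\|y\|$ are diffuse.

Condition 2 keeps $\kappa$ away from zero and one. Condition 3 is of Lindeberg type.

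It suffices to argue along subsequences on which $\kappa$ and $\theta$ converge. We refer to the two parts of Condition 1 as cases (i) and (ii), and fix a star-shaped complex domain $\mathcal D$:

- In case (i), choose $\bar\beta\in(\limsup\beta_a,1)$ and let $\mathcal D=\{|\beta|<\bar\beta\}$.
- In case (ii), put $\bar\beta=2/\lim\theta$ and let $\mathcal D=\{|\beta|<1/600\}\cup\{0<|\beta|<\bar\beta,\ |\arg\beta|<\pi/4\}$. Here $b=\beta/(1+\beta)$ satisfies $|b|\le1$.

Write $H=UU^\top$, where $U^\top U=I_K$ and $U$ has rows $u_i^\top$. Define
$$Z(\beta,w)=2^{-n}\sum_{z\in\{-1,1\}^n}\exp(-\beta Q/2+w^\top z).$$
For real $\beta$, let $E_\beta$ denote expectation under the law on $\{-1,1\}^n$ proportional to $e^{-\beta Q/2}$. We first prove a normal approximation under this law, and then transfer it to $\mathcal M$ by a local limit theorem.

### A.2. Some preliminary results

Lemma 1 is from Ruscheweyh (1982, Chapter 2). Write $*$ for the coefficientwise product of power series. A holomorphic $g(v)=v+\cdots$ on the unit disc is *starlike of order $3/4$* if $\mathrm{Re}(vg'/g)>3/4$.

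**Lemma 1.** *If $g$ and $f*\{v(1-v)^{-1/2}\}$ are starlike of order $3/4$, then so is $f*g$. For every holomorphic $F$ on the disc, $\{f*(gF)\}/(f*g)$ takes values in the closed convex hull of the range of $F$.*

Lemma 2 is the composition theorem of Szegő (1922).

**Lemma 2.** *If $\sum_{k=0}^m\binom mk a_kv^k$ has no zero in $|v|\le r_1$ and $\sum_{k=0}^m\binom mk b_kv^k$ has no zero in $|v|\le r_2$, then $\sum_{k=0}^m\binom mk a_kb_kv^k$ has no zero in $|v|\le r_1r_2$.*

To state the next lemma, expand
$$\psi(\zeta)=e^{-\zeta^2/2}\cosh\zeta-1=\sum_{k\ge2}c_k\frac{(\zeta^2/2)^k}{k!},\qquad c_k=\sum_{j=0}^k\binom kj\frac{(-1)^{k-j}}{(2j-1)!!}.$$
Then $|c_k|\le2^k$. For $f(v)=\sum_kf_kv^k$ holomorphic on a disc of radius greater than $2$, define $Tf=\sum_{k\ge2}c_kf_k$. This functional is a contour integral, and it maps $e^{v\zeta^2/2}$ to $\psi(\zeta)$. Let $T_i$ act on the variable $x_i$, and let $T_B=\prod_{i\in B}T_i$.

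**Lemma 3.** *Let $1\le m\le n$ and $r=256(n/m)^{1/2}$. Let $\mathcal X$ be the set of $x\in\mathbb C^n$ with $\|x\|_\infty\le r$ and at most $m$ nonzero coordinates. Define*
$$P(\Phi)=\sum_{|B|\le m}(T_B\Phi)(0).$$
*Suppose $\Phi$ is holomorphic and nonzero near $\mathcal X$, with $|\partial_i\Phi/\Phi|\le1/r$ on $\mathcal X$ for all $i$. Then $P(\Phi)\ne0$, and every $F$ holomorphic near $\mathcal X$ satisfies*
$$|P(F\Phi)|\le|P(\Phi)|\sup_{\mathcal X}|F|.$$

*Proof.* Let $A\subset\{1,\ldots,n\}$ and $0\le j\le m$. Call $x\in\mathcal X$ admissible for $(A,j)$ if it vanishes on $A$ and has at most $m-j$ nonzero coordinates. With $(j)_k$ denoting the falling factorial, define for such $x$
$$L_{A,j}\Psi(x,\lambda)=\sum_{B\subset A}(j)_{|B|}\lambda^{|B|}(T_B\Psi)(x),\qquad D_{A,j}=L_{A,j}\Phi.$$
For $j\ge1$ and $k\notin A$,
$$L_{A\cup k,j}=L_{A,j}+j\lambda T_kL_{A,j-1},\tag{2}$$
$$L_{A,j}-L_{A,j-1}=(\lambda/j)\,\partial_\lambda L_{A,j}=\lambda\sum_{i\in A}T_iL_{A\setminus i,j-1}.\tag{3}$$

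Put $\Delta=8/(mn)$. We prove by induction on $|A|$ that, for all $j$, all admissible $x$, all $F$ and $|\lambda|\le(2n-|A|)\Delta$,
$$D_{A,j}\ne0,\qquad \Big|\frac{D_{A,j}}{D_{A,j-1}}-1\Big|\le\frac12\ \ (j\ge1),\qquad \Big|\frac{L_{A,j}(F\Phi)}{D_{A,j}}\Big|\le\sup_{\mathcal X}|F|.\tag{4}$$
This is immediate if $A$ is empty or $j=0$. Assume it for all proper subsets of a set $A'$. Fix $j\ge1$, and $(x,\lambda)$ in the range for $(A',j)$. Take any $k\in A'$ and let $A=A'\setminus k$.

First, we prove the first two assertions. With $e_k$ the $k$th coordinate vector, let
$$d(v)=D_{A,j-1}(x+ve_k,\lambda)/D_{A,j-1}(x,\lambda),\qquad |v|\le r.$$
Applying (4) with $F=\partial_k\Phi/\Phi$ gives $|d'/d|\le1/r$, so $|d|\le e$. Cauchy's estimates yield
$$\sum_{l\ge0}r^{-l}|T(v^ld)|\le e\sum_{q\ge2}(q+1)(2/r)^q\le\gamma,\qquad\gamma=40/r^2.\tag{5}$$
The choice of $r$ ensures $n|\lambda|\gamma\le1/100$. Let $\rho=D_{A,j-1}/D_{A,j}$, so that $2/3\le|\rho|\le2$. By (2),
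$$D_{A',j}/D_{A,j}=1+j\lambda\rho\,Td,$$
which is within $1/50$ of one. Hence $D_{A',j}\neq0$. The same bound holds for every $k\in A'$, and with $j-1$ in place of $j$. Thus (3) and (5) give $|D_{A',j}/D_{A',j-1}-1|\le2n|\lambda|\gamma\le1/2$.

Second, we express the last ratio in (4) as an average of ratios for $A$. Let
$$g(\lambda)=\frac{L_{A,j}(F\Phi)}{D_{A,j}}(x,\lambda),\qquad f(v)=\frac{L_{A,j-1}(F\Phi)}{D_{A,j-1}}(x+ve_k,\lambda)=\sum_{l\ge0}f_lv^l.$$
Put $\mu=j\lambda\rho/(1+j\lambda\rho\,Td)$ and $p=6j|\lambda|\gamma$. Then $p\le0.06$ and $|\mu|\gamma\le p/2$. By (2),
$$\frac{L_{A',j}(F\Phi)}{D_{A',j}}=g(\lambda)+\mu\sum_{l\ge1}f_lT(v^ld)+\mu\,(Td)\{f(0)-g(\lambda)\}.$$
The first identity in (3) gives $f(0)-g(\lambda)=-\lambda g'(\lambda)/(j\rho)$. The ratio therefore equals
$$\Big\{pf(0)+\mu\sum_{l\ge1}f_lT(v^ld)\Big\}+\big\{(1-p)g(\lambda)+\nu g'(\lambda)\big\},$$
where $\nu=(p-\mu\,Td)\lambda/(j\rho)$ satisfies $|\nu|\le13.5|\lambda|^2\gamma\le0.27\Delta$.

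These two terms are the averages over $\varphi\in[0,2\pi]$ of $f(re^{\mathrm i\varphi})$ and $g(\lambda+\Delta e^{\mathrm i\varphi})$ against the respective weights
$$p+2\,\mathrm{Re}\sum_{l\ge1}\mu T(v^ld)r^{-l}e^{-\mathrm il\varphi},\qquad 1-p+2\,\mathrm{Re}(\nu e^{-\mathrm i\varphi}/\Delta).$$
Both weights are nonnegative, and their means sum to one. Since $|\lambda|+\Delta\le(2n-|A|)\Delta$, the induction hypothesis bounds both functions by $\sup|F|$. This proves (4).

Finally, take $|c|>\sup|F|$ and let $a_k=\sum_{|B|=k}[T_B\{(F-c)\Phi\}](0)$. By (4), the polynomial $\sum_{k\le m}\binom mk k!\,a_k\lambda^k$ has no zero in $|\lambda|\le8/m$. The polynomial $\sum_{k\le m}v^k/k!$ has no zero in $|v|\le m/8$, since it differs there from $e^v$ by at most $\sum_{k>m}(e/8)^k<e^{-m/8}$. Lemma 2 with $b_k=1/(m)_k$ gives
$$P(F\Phi)-cP(\Phi)=\sum_{k\le m}a_k\ne0.$$
Taking $F=0$ shows $P(\Phi)\ne0$. The bound follows because $c$ was arbitrary. ∎

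### A.3. Analytic continuation in $\beta$

**Lemma 4.** *The matrix $\Gamma(\beta)$ extends holomorphically to $\mathcal D$ with $\|\Gamma(\beta)\|\le C$. For $\beta\in[0,\bar\beta)$, $\|\Gamma(\beta)^{-1}\|\le C$. Moreover, $0<\liminf\beta_a\le\limsup\beta_a<\bar\beta$.*

*Proof.* Let $J=-\beta(H-I/2)$ in case (i) and $J=-\beta H$ in case (ii). For $\Omega=\mathrm{diag}(\omega)$, let $\Omega_i$ be $\Omega$ with $\omega_i$ replaced by zero, and put
$$G(\omega)=(I-\Omega J)^{-1}\Omega,\qquad v_i(\omega)=\{J(I-\Omega_iJ)^{-1}\}_{ii}.$$
Then $G_{ii}=\omega_i/(1-\omega_iv_i)$. Hence $G$ has unit diagonal at a fixed point of
$$\omega\mapsto\big(1/\{1+v_i(\omega)\}\big)_{i\le n}.\tag{6}$$

In case (i), use the polydisc $\|\omega\|_\infty<2$ and note that $\|J\|=|\beta|/2$. The vector $x=(I-\Omega_iJ)^{-1}e_i$ has $x_i=1$ and $|x_k|\le2|(Jx)_k|$ for $k\ne i$. Therefore
$$|v_i|^2+\sum_{k\ne i}|(Jx)_k|^2\le\|J\|^2\Big\{1+4\sum_{k\ne i}|(Jx)_k|^2\Big\},$$
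which gives $|v_i|\le\bar\beta/2$.

In case (ii), use the polydisc $\|\omega-1_n\|_\infty<1/4$. Since $h_i\le s(\varepsilon)\le1/600$,
$$|v_i|=\big|b\,u_i^\top\{I+bU^\top(\Omega_i-I)U\}^{-1}u_i\big|\le2h_i\le1/300.$$

In both cases, (6) maps the polydisc into a concentric polydisc that is smaller by a fixed factor. By the Schwarz–Pick lemma, it is a contraction, uniformly in $n$ and $\beta$, for the maximum of the coordinatewise Poincaré distances. Its iterates from the centre converge to a fixed point that is holomorphic in $\beta$.

The corresponding $G$ is bounded. In case (i) this follows from $\|\Omega J\|\le\bar\beta$. In case (ii) it follows from
$$G=\Omega-b\,\Omega U\{I+bU^\top(\Omega-I)U\}^{-1}U^\top\Omega.\tag{7}$$
For real $\beta\ge0$, the fixed point is real, and $G^{-1}=\Omega^{-1}-J$ is bounded and positive definite. Thus $G=\Gamma(\beta)$.

Cauchy's estimate gives $|t(\beta)-K|\le Cn|\beta|$ near zero, while $K-a\ge cn$. Hence $\liminf\beta_a>0$. In case (ii), $t(\beta)=\mathrm{tr}[\{(U^\top\Omega U)^{-1}+\beta I\}^{-1}]\le K/\beta$, so $\beta_a\le1/\theta$. ∎

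**Lemma 5.** *For every fixed $L$ and all large $n$, we have $Z(\beta,0)\ne0$ and $|Z(\beta,w)/Z(\beta,0)|\le C_L$ for all $\beta\in\mathcal D$ and $w\in\mathbb C^n$ with $\|w\|\le L$.*

Case (i) is a direct application of Lemma 1, and we claim no novelty for it. Case (ii) rests on Lemma 3.

*Proof in case (i).* Take $J$ and $G$ as in Lemma 4. On the cube, $e^{-\beta Q/2}$ is a constant multiple of $e^{z^\top Jz/2}$. Let $\zeta=w+J^{1/2}\xi$, where $\xi$ is standard normal and the square root is symmetric. Then $Z(\beta,w)$ is that same multiple of $E\prod_i\cosh\zeta_i$. For $\|\omega\|_\infty<2$,
$$E\prod_ie^{\omega_i\zeta_i^2/2}=F_w\Psi,\qquad \Psi=\det(I-\Omega J)^{-1/2},\qquad F_w=e^{w^\top Gw/2}.$$
Let $\mathcal R_i$ replace $\omega_i^k$ by $1/(2k-1)!!$ in a power series. It maps $e^{\omega_i\zeta_i^2/2}$ to $\cosh\zeta_i$, so $E\prod_i\cosh\zeta_i=\mathcal R_1\cdots\mathcal R_n(F_w\Psi)$.

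We show by induction that $D_k=\mathcal R_1\cdots\mathcal R_k\Psi$ does not vanish, and that $\mathcal R_1\cdots\mathcal R_k(F\Psi)/D_k$ lies in the closed convex hull of the range of $F$, for every $F$ holomorphic on the polydisc. This is trivial for $k=0$. Since $\|\Omega J\|<1$,
$$\mathrm{Re}(\omega_i\partial_i\Psi/\Psi)=\tfrac12\mathrm{Re}\big[\{(I-\Omega J)^{-1}\}_{ii}-1\big]\ge-\tfrac14.$$
View $D_k$ as a function of $\omega_{k+1}=2v$. The induction hypothesis then makes $g(v)=vD_k(2v)/D_k(0)$ starlike of order $3/4$.

Let $f(v)=\sum_{l\ge0}v^{l+1}/\{2^l(2l-1)!!\}$. The function $f*\{v(1-v)^{-1/2}\}=ve^{v/4}$ is starlike of order $3/4$, so Lemma 1 applies. The function $f*g$ is entire, and its value at $1$ is $D_{k+1}/D_k(0)$. This value is nonzero by Koebe's one-quarter theorem. Letting $v\to1$ in the second part of Lemma 1 completes the induction. Finally, $|F_w|\le\exp\{L^2/(1-\bar\beta)\}$. ∎

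*Proof in case (ii).* Put $\omega=1_n+x$ and $W=bU^\top\mathrm{diag}(x)U$. With $G$ as in (7), define
$$\Phi(x)=\det(I+W)^{-1/2},\qquad F_w(x)=e^{w^\top Gw/2}.$$
Use Lemma 3 with $m=n$ if $|\beta|<1/600$, and with $m=\lfloor\varepsilon n\rfloor$ otherwise. For either choice, on $\mathcal X$ we have $\|W\|\le1/2$, $|\partial_i\Phi/\Phi|\le|b|h_i\le1/r$ and $|F_w|\le C_L$.

Lemma 3 also applies to $\Phi_u(x)=\Phi(ux)$ for $0\le u\le1$. Since $|\partial_u\Phi_u/\Phi_u|\le K/2$, it gives $|\partial_u\log P(\Phi_u)|\le K/2$. As $P(\Phi_0)=1$, we obtain
$$|P(\Phi)|\ge e^{-K/2},\qquad |P(F_w\Phi)|\le C_L|P(\Phi)|.$$
It therefore suffices to show that, uniformly in $\beta$ and $w$,
$$\mathcal E=(1+\beta)^{K/2}Z(\beta,w)-P(F_w\Phi)=o(e^{-K/2}).\tag{8}$$

If $|\beta|<1/600$, take $\zeta=w+\mathrm i\beta^{1/2}U\xi$ with $\xi$ standard normal in $\mathbb R^K$. Then
$$Z(\beta,w)=E\Big[e^{\zeta^\top\zeta/2}\prod_i\{1+\psi(\zeta_i)\}\Big],\qquad E\prod_ie^{\omega_i\zeta_i^2/2}=(1+\beta)^{-K/2}F_w\Phi.$$
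The second integral converges absolutely and uniformly on $\mathcal X$. Applying $T_B$ and summing over all $B$ gives $\mathcal E=0$.

For the remaining $\beta$, the same two identities hold with $\zeta=w+\mathrm iU\xi$ and with $E$ replaced by integration against $(2\pi\beta)^{-K/2}e^{-\|\xi\|^2/(2\beta)}d\xi$. Here $|b|\ge1/601$ and $\mathrm{Re}(1/\beta)\ge1/(2\bar\beta)$. Hence, with $C$ absolute,
$$|\mathcal E|\le C^K\int e^{-\|\xi\|^2/(4\bar\beta)}|\Xi(\xi)|\,d\xi,\qquad \Xi=e^{\zeta^\top\zeta/2}\sum_{|B|>m}\prod_{i\in B}\psi(\zeta_i).$$

For scalar $\zeta$, we have $|\psi(\zeta)|\le2e^{(\mathrm{Im}\,\zeta)^2/2}$, and $\psi(\zeta)=O(|\zeta|^4)$ near zero. So there are absolute constants $t_0,C_1$ such that $\log\{1+2|\psi(\zeta)|\}$ is at most $|\zeta|^2/8$ for $|\zeta|\le t_0$, and at most $C_1|\zeta|^2$ everywhere. Put $\eta=c_1\varepsilon^{1/2}$. Choose the absolute constant $c_1$, and then $\varepsilon_0$, so small that for $\varepsilon\le\varepsilon_0$,
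$$\Big(\frac{4\eta}{t_0^2\varepsilon}+1\Big)\frac{\varepsilon^{1/2}}{600}\le\frac1{16C_1},\qquad \varepsilon\log(2e/\varepsilon)\le\frac\eta4.\tag{9}$$

Suppose $\|\xi\|^2\le\eta n$. At most $3\eta n/t_0^2$ indices have $|\zeta_i|>t_0$. Splitting them into sets of size at most $m$ and using (9), their sum of $|\zeta_i|^2$ is at most $\|\xi\|^2/(8C_1)+2L^2$. Consequently,
$$|\Xi|\le2^{-m}|e^{\zeta^\top\zeta/2}|\prod_i\{1+2|\psi(\zeta_i)|\}\le C_L2^{-m}e^{-\|\xi\|^2/5}.$$

Suppose $\|\xi\|^2>\eta n$. Write $\Xi$ as $\prod_i\cosh\zeta_i$ minus the terms with $|B|\le m$. The product has modulus at most $e^{L^2/2}$. Each subtracted term has modulus at most $C_L2^{|B|}e^{-\|\xi\|^2/4}$, by the bound on $s(\varepsilon)$. Their sum is at most $C_L(2e/\varepsilon)^{\varepsilon n}e^{-\eta n/4}\le C_L$, by (9). Thus $|\Xi|\le C_L$.

Integrating over the two regions gives
$$|\mathcal E|\le C_LC^K\big\{2^{-m}+\bar\beta^{K/2}e^{-\eta n/(8\bar\beta)}\big\}.$$
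For large $n$, $\bar\beta\le3/\theta\le3/\kappa$, and (9) implies $\eta\ge\varepsilon$. Therefore
$$e^{K/2}|\mathcal E|\le C_L\exp\big[n\{C'\kappa\log(e/\kappa)-\varepsilon\theta/24\}\big]$$
for an absolute $C'\ge1$. Taking $C_0=48C'$ proves (8). ∎

By Lemma 5, $\ell(\beta)=\log Z(\beta,0)$ is holomorphic on $\mathcal D$, with $\ell(0)=0$ and $\mathrm{Re}\,\ell\le Cn$. By the Borel–Carathéodory inequality, $\ell/n$ and each of its derivatives are bounded on compact subsets of $\mathcal D$, uniformly in $n$.

### A.4. Normal approximation under the tilted law

**Lemma 6.** *For diffuse $w$, uniformly on compact subsets of $\mathcal D$,*
$$\frac{Z(\beta,\mathrm iw)}{Z(\beta,0)}-e^{-w^\top\Gamma(\beta)w/2}\to0,\qquad \frac{2\ell'(\beta)+t(\beta)}n\to0.$$
*Moreover, $\max_{i\ne j}|H_{ij}|\to0$.*

*Proof.* Let $\phi_A$ be the $\mathcal N(0,A)$ density. For a small symmetric matrix $N$ with zero diagonal, define
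$$\mathcal L(N,x)=\log\Big\{2^{-n}\sum_z\phi_{I+N}(z-x)/\phi_I(z)\Big\}.$$
Put $\Gamma=\Gamma(\beta)$ and $N(\beta)=\Gamma-I$. The matrix $\Gamma^{-1}-\beta H$ is diagonal with trace $n-\beta t(\beta)$. Completing the square gives, for $(\beta,u)$ near zero,
$$\log\frac{Z(\beta,uw)}{Z(\beta,0)}-\frac{u^2}2w^\top\Gamma w=\mathcal L\{N(\beta),u\Gamma w\}-\mathcal L\{N(\beta),0\},\tag{10}$$
and $\ell(\beta)=\mathcal L\{N(\beta),0\}+\{\log\det\Gamma-\beta t(\beta)\}/2$. Since $\Gamma'$ has zero diagonal, differentiating the latter yields
$$2\ell'(\beta)+t(\beta)=2\,\partial_\beta\mathcal L\{N(\beta),0\}.\tag{11}$$

First, we describe the Taylor coefficients of $\mathcal L$. A *diagram* is a connected loopless multigraph, possibly with dangling edges called legs, in which every vertex has even degree at least four, counting legs. Attach a symmetric matrix to each edge and a vector to each leg. The value of the diagram is the product of the corresponding entries, summed over all assignments of indices in $\{1,\ldots,n\}$ to the vertices.

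We have $\mathcal L(0,x)=\sum_i(\log\cosh x_i-x_i^2/2)$, which contains only even powers of order at least four. The heat equation for $\phi$ gives
$$\partial_s\mathcal L(sN,x)=\frac12\sum_{i\ne j}N_{ij}\big(\partial_{x_i}\partial_{x_j}\mathcal L+\partial_{x_i}\mathcal L\,\partial_{x_j}\mathcal L\big).$$
Each operation on the right joins two legs into an edge. It preserves vertex degrees and produces a connected graph, and loops contribute zero. By induction, each homogeneous term of $\mathcal L$ in $(N,x)$ is a finite linear combination of diagrams with $N$ on the edges and $x$ on the legs. The coefficients do not depend on $n$.

Thus each Taylor coefficient of (10) or (11) is a fixed linear combination of diagrams carrying Taylor coefficients of $N(\beta)$ and $\Gamma(\beta)w$. The diagrams for (10) have legs, and those for (11) do not. The attached matrices and vectors have bounded norms by Lemma 4. Their largest entries tend to zero by Condition 3 and Vitali's theorem, applied along any sequence of indices. In particular, $N'(0)_{ij}=-H_{ij}$ for $i\ne j$ gives the last claim of the lemma.

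Second, we show that such a diagram has value $o(1)$ if it has legs and $o(n)$ otherwise. We use two bounds.

(a) By Nash-Williams (1961), a multigraph has two edge-disjoint spanning trees if every partition of its vertices into $q$ parts has at least $2(q-1)$ crossing edges. Suppose there are two such trees and at least one further edge. Fix the index of one vertex, and sum the absolute products over the other indices. This sum is $o(1)$, uniformly in the fixed index. Indeed, bound the further edges by their largest entries, apply the Cauchy–Schwarz inequality to the two trees, and sum the squares along each tree starting from its leaves.

(b) Join all legs to a root that has a single possible index. Since all degrees are even, the graph has an Euler circuit. Consecutive visits to a vertex can be forced to carry the same index by inserting a common diagonal matrix of independent random signs at both visits and taking expectations. The value is then an expected trace of a product of matrices. It is at most the product of their norms if there is a root, and $n$ times that product otherwise. This is a special case of Mingo and Speicher (2012).

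For a nonempty set $A$ of vertices other than the root, let $\partial A$ be the number of edges and legs leaving $A$. This number is even. If always $\partial A\ge4$, then every partition of the rooted graph into $q\ge2$ parts has at least $2q$ crossing edges. Bound (a), with the root fixed, gives $o(1)$.

Otherwise take a minimal $A$ with $\partial A\le2$. It has at least two vertices. Every partition of $A$ into $q\ge2$ parts has at least $(4q-2)/2=2q-1$ crossing edges, so (a) applies to the graph induced on $A$.

- If $\partial A=0$, then $A$ is the whole diagram, it has no legs, and its value is $o(n)$.
- If $\partial A=2$, summing within $A$ gives a matrix indexed by the two attachment vertices, which is diagonal if they coincide. By (a), its absolute row and column sums are $o(1)$, and hence so is its norm. Replace $A$ by this matrix and apply (b).

Finally, the exponential of the left side of (10) is holomorphic on $\mathcal D\times\mathbb C$. It is locally bounded uniformly in $n$, by Lemmas 4 and 5. Its Taylor coefficients converge to those of the constant $1$, so Montel's theorem gives locally uniform convergence to $1$. Take $u=\mathrm i$. The same argument applies to (11) divided by $n$, with limit zero. ∎

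### A.5. Decay of the characteristic function

**Lemma 7.** *Fix $L$. For all large $n$, $\beta\in[0,\bar\beta]$, real $w$ with $\|w\|\le L$, $|\varphi|\le\pi/2$ and $|u|\le L$,*
$$\big|E_\beta e^{\mathrm i(\varphi S+uQ+w^\top z)}\big|\le Ce^{-cn(\varphi^2+u^2)}.$$

*Proof.* We first reduce to independent signs by a Gaussian decomposition, as in Bauerschmidt and Bodineau (2019). Let $f=(I-H)(\beta z+\beta^{1/2}\xi)$, with $\xi$ an independent standard normal vector. Given $f$, the law of $z$ is proportional to $e^{f^\top z}$. The coordinates are therefore independent, with variances $v_i=\cosh^{-2}f_i$.

Outside an event of probability $e^{-n}$, we have $\|f\|^2\le Cn$. Then all but an arbitrarily small fixed fraction of the $v_i$ are bounded below. Since $\sum_{j\ne i}H_{ij}^2=h_i(1-h_i)\le1/4$, Condition 2 gives
$$\sum_iv_i\ge cn,\qquad \sum_{i\ne j}v_iv_jH_{ij}^2\ge cn.\tag{12}$$
It suffices to bound the conditional characteristic function $\chi$ under (12).

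Suppose first that $|\varphi|\ge\pi/4$ and $|u|\le u_0$, for a small constant $u_0$. For complex $x$,
$$|Ee^{(\mathrm i\varphi+x)z_i}|\le e^{-v_i\sin^2\varphi/2}+e^{|x|}-1\le e^{-v_i/4+2|x|}.$$
Write $e^{\mathrm iuQ}=E\exp\{(2\mathrm iu)^{1/2}\xi^\top U^\top z\}$ with a new standard normal $\xi\in\mathbb R^K$. Then
$$|\chi|\le e^{-\sum_i v_i/4}\,E\exp\big[2n^{1/2}\{L+(2|u|)^{1/2}\|\xi\|\}\big]\le Ce^{-cn},$$
provided $u_0$ is small enough.

Suppose now that $|\varphi|\le\pi/4$ or $|u|\ge u_0$. Let $z'$ be a conditionally independent copy of $z$, and put $x=z+z'$. Let $H^\circ$ be $H$ with its diagonal set to zero, so that $\|H^\circ\|\le1$. Given $x$, the nonzero coordinates of $z-z'$ are those with $x_i=0$, and they are independent and uniform on $\{-2,2\}$. With $\vartheta_i=\varphi+u(H^\circ x)_i$,
$$|\chi|^2=E\prod_{i:x_i=0}\cos(2\vartheta_i+2w_i)\le e^{2L^2}Ee^{-F/4},\qquad F=\sum_{i:x_i=0}\sin^2(2\vartheta_i).$$

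The event $x_i=0$ has probability $v_i/2$ and is independent of $\vartheta_i$. Since $\|H^\circ\|_\infty\to0$,
$$E\sin^2(2\vartheta_i)\ge\frac12\Big[1-\prod_{j\ne i}\{1-v_j\sin^2(4uH_{ij})\}\Big]\ge cu^2\sum_{j\ne i}v_jH_{ij}^2.$$
Hence $EF\ge cnu^2$. If $|\varphi|\le\pi/4$, the bound $\sin^2(2\vartheta_i)\ge\sin^2(2\varphi)/2-4u^2(H^\circ x)_i^2$ also gives $EF\ge cn\varphi^2-16nu^2$. Throughout the present range, therefore, $EF\ge cn(\varphi^2+u^2)$.

By Taylor's theorem, changing $x_j$ changes $F$ by at most
$$\sin^2(2\vartheta_j)+4|u|\,|(H^\circ g)_j|+16u^2,\qquad g_i=2\sin(4\vartheta_i)1\{x_i=0\}.$$
At every $x$, the squares of these bounds sum to at most $v=Cn(\varphi^2+u^2)$. For a function of independent variables with this property, Theorem 6.7 of Boucheron et al. (2013), applied to $-F$, gives $\mathrm{pr}(F<EF-s)\le e^{-s^2/(2v)}$. Taking $s=EF/2$ completes the proof. ∎

### A.6. Proof of Theorem 1

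We show that, for every diffuse $w$,
$$E(e^{\mathrm iw^\top z}\mid\mathcal M)=e^{-w^\top\Sigma w/2}+o(1).\tag{13}$$

First, we choose the tilt. Uniformly on compact subsets of $(0,\bar\beta)$, and for fixed real $u$,
$$E_\beta e^{\mathrm iu(Q-E_\beta Q)/\sqrt n}=\exp\{-2u^2\ell''(\beta)/n+O(n^{-1/2})\}.\tag{14}$$
Comparing (14) with Lemma 7 at a large fixed $u$ shows that $\ell''\ge cn$ on such sets. By Lemma 6, $E_{\beta_a}Q=-2\ell'(\beta_a)=a+o(n)$. Hence there is $\beta_n=\beta_a+o(1)$ with $E_{\beta_n}Q=a$. Put $\gamma_n=4\ell''(\beta_n)/n$, which lies in $[c,C]$.

Second, we prove a local limit theorem. For fixed real $\varphi$, the vector $w_\varphi=w+\varphi n^{-1/2}1_n$ is diffuse. Lemma 6 at $\beta_n-2\mathrm iu/\sqrt n$, together with (14) and Lemma 4, gives
$$E_{\beta_n}e^{\mathrm iw_\varphi^\top z+\mathrm iu(Q-a)/\sqrt n}=\exp(-\gamma_nu^2/2-w_\varphi^\top\Gamma_aw_\varphi/2)+o(1).$$
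Let $f$ be continuous and integrable, with compactly supported Fourier transform. Since $S$ is even, $1\{S=0\}=\pi^{-1}\int_{-\pi/2}^{\pi/2}e^{\mathrm i\varphi S}d\varphi$. Apply Fourier inversion to $f$, and rescale both variables by $\sqrt n$. Lemma 7 justifies dominated convergence, which yields
$$nE_{\beta_n}\big[e^{\mathrm iw^\top z}1\{S=0\}f(Q-a)\big]=A_ne^{-w^\top\Sigma w/2}\int f+o(1).\tag{15}$$
Here $A_n=\pi^{-1}(\gamma_n1_n^\top\Gamma_a1_n/n)^{-1/2}$ lies in $[c,C]$.

Third, we remove the tilt. The uniform law on $\mathcal M$ has density proportional to $1\{S=0\}f_n(Q-a)$ with respect to the tilted law, where $f_n(q)=e^{\beta_nq/2}1\{q\le0\}$. Pass to a subsequence on which $\beta_n$ converges; the limit is positive.

A one-sided exponential has integrable majorants and minorants with compactly supported Fourier transforms and arbitrarily small $L^1$ error (Graham and Vaaler, 1981). Thus, for any $\eta>0$, there are fixed functions $f^\pm$ of this kind with $f^-\le f_n\le f^+$ for all large $n$ and $\int(f^+-f^-)<\eta$. Replacing $f_n$ by $f^-$ changes the left side of (15) by at most
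$$nE_{\beta_n}[1\{S=0\}(f^+-f^-)(Q-a)]\le A_n\eta+o(1).$$
Therefore (15) holds with $f=f_n$. The case $w=0$ shows that $\mathcal M$ is nonempty, and dividing by that case proves (13).

Finally, $y\perp1_n$ and Lemma 4 give
$$y^\top\Sigma y=\min_x(y-x1_n)^\top\Gamma_a(y-x1_n)\ge c\|y\|^2.\tag{16}$$
So $w=uy/(y^\top\Sigma y)^{1/2}$ is diffuse for every real $u$. The theorem follows from (13) and Lévy's continuity theorem. ∎

### A.7. Proof of Corollary 1

Condition 2 is immediate. Let $\lambda=\lambda(\beta)>0$ solve
$$\frac{\kappa_0}{\lambda+\beta}+\frac{1-\kappa_0}{\lambda}=1.$$
Then $\max(1-\kappa_0,1-\beta)\le\lambda\le1$. The matrix
$$\Gamma^\circ(\beta)=(\lambda I+\beta H)^{-1}=\frac H{\lambda+\beta}+\frac{I-H}\lambda$$
has diagonal entries $1+o(1)$, uniformly.

The first construction in Lemma 4 applies to any $\bar\beta<1$, and the second applies to any $\bar\beta$ under Condition 1(ii). In these constructions, $\Gamma^\circ=G(\omega^\circ)$ with $\omega_i^\circ=(\lambda+\beta/2)^{-1}$ and $\omega_i^\circ=\lambda^{-1}$, respectively. The point $\omega^\circ$ stays away from the boundary of the relevant polydisc, and the map (6) moves it by $o(1)$. Uniform contraction gives $\|\Gamma(\beta)-\Gamma^\circ(\beta)\|\to0$, locally uniformly on $[0,1)$, and on $[0,\infty)$ under Condition 1(ii). The assumptions on $H$ and $y$ now imply Condition 3.

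We also obtain $t(\beta)/K\to1/(\lambda+\beta)$. This limit is strictly decreasing in $\beta$ and equals $\theta_0$ when
$$\frac1\lambda=\frac{1-\kappa_0\theta_0}{1-\kappa_0},\qquad \beta=\frac{1-\theta_0}{\theta_0(1-\kappa_0\theta_0)}.$$
This value of $\beta$ is below one exactly when $\theta_0>\{1+(1-\kappa_0)^{1/2}\}^{-1}$. Under either hypothesis, monotonicity shows that $\beta_a$ converges to it, and Condition 1 holds. Since $1_n^\top\Gamma^\circ y=0$,
$$\frac{y^\top\Sigma y}{\|y\|^2}=\theta R^2+\frac{1-\kappa\theta}{1-\kappa}(1-R^2)+o(1),$$
which rearranges to the stated formula. ∎

### A.8. Proof of Theorem 2

By (13), $w^\top z=o_{\rm p}(1)$ given $\mathcal M$ whenever $\|w\|\to0$. Let $\circ$ denote the entrywise product. Since the arms have equal sizes,
$$\hat e=y+\frac{z\circ\delta}2-\frac{\delta^\top z}{2n}1_n-\frac{y^\top z}{n}z.$$
The last two terms have norm $o_{\rm p}(\|y\|)$. As $\|\Sigma\|\le C$,
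$$\hat e^\top\Sigma\hat e=y^\top\Sigma y+(\delta\circ\Sigma y)^\top z+\tfrac14(z\circ\delta)^\top\Sigma(z\circ\delta)+o_{\rm p}(\|y\|^2).$$

Condition 3, Lemma 4 and Vitali's theorem give $\|\Gamma_ay\|_\infty=o(\|y\|)$ and $\|\Gamma_a1_n\|_\infty=o(n^{1/2})$. Hence $\|\Sigma y\|_\infty=o(\|y\|)$ and $\|\delta\circ\Sigma y\|=o(\|y\|^2)$, so the second term is $o_{\rm p}(\|y\|^2)$. The third term lies between $0$ and $C\|\delta\|^2$. Dividing by $y^\top\Sigma y$ and using (16) proves both claims about $\hat\sigma^2$. The coverage statements follow from Theorem 1. ∎
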